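\documentclass[11pt]{article}
\usepackage[margin=1.1in,a4paper]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nip}[2]{\langle #1,#2\rangle_{\circ}}

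\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{assp}{Assumption}

\title{Exact limits of probabilistic PCA on tensors of growing rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In tensor probabilistic PCA, an observed array is a Tucker map applied to a Gaussian core, plus white noise. We solve this model exactly in high dimensions, for multilinear ranks that grow at any speed and for any number of samples, including a single tensor of order at least three. When the ranks are of smaller order than the dimensions, an elementary variational formula gives the mutual information, the minimax risk of each loading factor and the optimal denoising error. It yields sharp recovery thresholds. When the ranks are proportional to the dimensions, the model carries the same information as a rank-one spiked tensor whose factors are matrices, and the limits are expressed through free convolution. In this regime we also construct a polynomial-time algorithm and compute its exact error. It attains the minimax risk, including the constant, whenever a system of scalar equations has a unique solution. For a class of spectra we prove that this holds at every signal strength.
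\end{abstract}

\section{Introduction}

The Tucker decomposition summarizes a multiway array by one loading matrix for each mode. \citet{zz} turned it into a generative model, tensor probabilistic PCA (TPCA), in which one observes
\begin{equation}\label{eq:model}
X^{(i)}\;=\;\sqrt\beta\,(A_1,\ldots,A_r)\cdot Z^{(i)}+W^{(i)},\qquad i=1,\ldots,N.
\end{equation}
Here $A_k\in\R^{n_k\times m_k}$, and the cores $Z^{(i)}$ and errors $W^{(i)}$ have independent standard normal entries. They studied identifiability, likelihood estimation from as little as one tensor, and a power iteration, and they pointed to a possible computational--statistical gap. This leads to two basic questions. Exactly how much do the data reveal about the loadings? How much of it can an efficient algorithm extract?

\medskip
\noindent\textbf{From fixed to growing ranks.}
For tensors of fixed rank, the first question has a precise answer. The proofs rely on the concentration of finitely many overlaps between the truth and a posterior draw. If the rank grows, the overlaps become large matrices. If it is proportional to the dimension, one meets extensive-rank factorization, which is a well-known obstacle already for matrices \citep{bm22,mkmz}. We show that TPCA can be solved over this whole range.

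\medskip
\noindent\textbf{Related work.}
Error rates, up to constants, are known for Tucker denoising \citep{zx} and for the tensor normal model \citep{forw,hc}. \citet{lcc} describe the higher-order SVD precisely at fixed rank. Exact information limits for spiked tensors were proved by \citet{lmlkz} and \citet{bmm}, and for general tensors of fixed rank by \citet{cmx}, which is the closest earlier result. For matrices, \citet{reeves} and \citet{bkr} allow slowly growing rank. Rotationally invariant matrix models of large rank can be treated by spherical integrals \citep{hk,mkmz,pbm}, a tool with no comparable counterpart for tensors. To our knowledge, no exact limit was known for a Tucker model of order at least three with growing ranks.

Several of our ideas come from this literature. The use of convexity and tangent planes is due to \citet{cmx}. Forcing overlap concentration by a weak side channel is classical \citep{barbier}, and doing so at a contact point follows \citet{mourrat}. The matrix denoiser is that of \citet{babp}, and \citet{mtmkz} used it inside a message passing algorithm. Orthogonal increments appear in \citet{bolthausen} and \citet{montanari}, and our Gaussian approximation adapts the Stein kernel method of \citet{lnp}.

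\medskip
\noindent\textbf{Main contributions.}
\emph{First}, for all ranks $m_k=o(n_k)$ and arbitrary spectra, we find the mutual information and, away from transition points, the minimax risks (Theorem~\ref{th:sub}). The main tool is a concentration result for overlap matrices that holds up to $m_k=o(n_k)$. As an example, take one $p\times p\times p$ tensor with orthonormal loadings of rank $s$. Recovery becomes possible, with a jump, at
\[
\beta\approx 4.37\,p/s^2\quad\text{if } 1\ll s\ll\sqrt p,\qquad\qquad \beta\approx 3.98\,\sqrt p/s\quad\text{if }\sqrt p\ll s\ll p .
\]
\emph{Second}, we solve the extensive-rank case $m_k\asymp n_k$ (Theorem~\ref{th:ext}). \citet{zz} used the fact that the signal covariance is a rank-one tensor after its modes are paired. We prove that the data are, to leading order, exactly as informative as this rank-one tensor observed in Gaussian noise. This holds even for $N=1$, when the sample covariance has rank one. \emph{Third}, in the extensive-rank case we give an iteration with cost $O(Nn_1\cdots n_r\max_kn_k)$ per round, compute its limiting error, and identify spectra for which it is optimal and spectra for which it is not (Theorem~\ref{th:alg} and Proposition~\ref{prop:gap}).

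\medskip
\noindent\textbf{Notation.}
We write $n=\prod_kn_k$ and $m=\prod_km_k$. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\fro\cdot$ and $\|\cdot\|_*$. For $d\times d$ matrices, $\nip K{K'}=\tr(K^\top K')/d$ and $|K|^2=\nip KK$. The space of symmetric $n_k\times n_k$ matrices with this inner product is $\Sy_k$. A GOE matrix is a centered Gaussian element of $\Sy_k$ with covariance $2/n_k^2$ times the identity. Scalar functions act on symmetric matrices through their eigenvalues. Finally,
\[
\phi(x)=x-\log(1+x),\qquad \iota(q)=q+\log(1-q)=\min_{x\ge0}\{\phi(x)-qx\}.
\]

Section~\ref{sec:setup} sets up the model and the tools. Sections~\ref{sec:sub} and~\ref{sec:ext} treat the two rank regimes. Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:conc} lists what remains open. The longer proofs are in the appendices.

\section{Model and Gaussian channels}\label{sec:setup}

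Proofs omitted from this section are in Appendix~\ref{app:setup}.

\subsection{Model setup}

Let $A_k=U_k\Theta_k^{1/2}$, where $U_k^\top U_k=I_{m_k}$ and $\Theta_k$ is diagonal with entries $1\ge\theta_{k,1}\ge\cdots\ge\theta_{k,m_k}\ge0$. After rescaling, every centered TPCA distribution with positive noise variance has the form \eqref{eq:model}. Its covariance is
\[
\Sigma=I+\beta\sB,\qquad \sB=B_1\otimes\cdots\otimes B_r,\qquad B_k=A_kA_k^\top .
\]
We stack the samples and write $X=\sqrt\beta S+W$ with $S=\bs A\cdot Z$. Operators act on each sample, and $X_{(k)}$ is the $n_k\times(Nn/n_k)$ unfolding.

\begin{assp}\label{as:scale}
The order $r\ge2$ is fixed. There are scales $p\to\infty$ and $s$ with $n_k\asymp p$ and $m_k\asymp s$ for all $k$, such that
\[
Ns^{r-2}\to\infty\qquad\text{and}\qquad Nm\,\phi(\beta)\asymp L:=ps .
\]
\end{assp}

The first condition allows any $N\ge1$ if $r\ge3$ and the ranks grow, and any ranks if $N\to\infty$. The second selects the critical window, where the information in the data is comparable to the number of parameters. With $b=\beta/(1+\beta)$ we have $\beta b/2\le\phi(\beta)\le\beta b$, so $Nm\beta b\asymp L$.

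The spectra $\Theta_k$ and $\beta$ are known and the frames $U=(U_1,\ldots,U_r)$ are unknown. The minimax risk of mode $k$ is
\[
\cR_k=\inf_{\widetilde B_k}\sup_U\;\E\fro{\widetilde B_k(X)-B_k}^2 .
\]
From now on we draw the $U_k$ independently from Haar measure. The posterior mean is then equivariant, so it has constant risk and is minimax. A hat denotes a posterior mean and a prime denotes a posterior draw. The truth and the draw are independent and identically distributed given the data, so
\begin{equation}\label{eq:risk}
\cR_k=\fro{B_k}^2-\E\tr(B_kB_k').
\end{equation}
Let $D$ be the Kullback--Leibler divergence of the law of $X$ from that of $W$. It determines the mutual information through $I(U;X)=\frac N2\tr\phi(\beta\sB)-D$.

\subsection{Gaussian channels}

The following facts are standard \citep{gsv,pp,rpd}.

\begin{lem}\label{lem:channel}
Let $\xi$ be a random vector with finite moments of all orders. Let $y=H^{1/2}\xi+g$, with $H\succeq0$ and $g$ standard normal. Let $F(H)$ be the divergence of the law of $y$ from that of $g$, and $C=\cov(\xi\mid y)$. Then $I(\xi;y)=\frac12\E\,\xi^\top H\xi-F(H)$. The function $F$ is convex and twice continuously differentiable on the positive semi-definite cone, with
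\[
\nabla F=\tfrac12\E\,\widehat\xi\,\widehat\xi^\top,\qquad \nabla^2F[\Delta,\Delta]=\tfrac12\E\tr(\Delta C\Delta C).
\]
Two observations with independent noises and parameters $H,H'$ are equivalent to one with parameter $H+H'$.
\end{lem}

We apply this with several functions of $(U,Z)$ stacked in $\xi$. The divergence is then jointly convex in the strengths of all channels.

\begin{lem}\label{lem:cont}
Write $I(\xi)=I(\xi;\xi+g)$. For any coupling of $\xi$ and $\zeta$,
$|\sqrt{2I(\xi)}-\sqrt{2I(\zeta)}|\le(\E\|\xi-\zeta\|^2)^{1/2}$.
\end{lem}
\begin{proof}
Split $\xi+g=(\zeta+\sqrt{1-\epsilon}\,g_1)+(\xi-\zeta+\sqrt\epsilon\,g_2)$. Data processing, subadditivity and concavity in the signal strength give $I(\xi)\le I(\zeta)/(1-\epsilon)+\E\|\xi-\zeta\|^2/(2\epsilon)$. Now optimize over $\epsilon$ and exchange $\xi$ and $\zeta$.
\end{proof}

\subsection{Denoising and covariance estimation}

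\begin{lem}\label{lem:unif}
Under Assumption~\ref{as:scale}, the random variable
\[
\sup_{\|K_1\|,\ldots,\|K_r\|\le1}\;\frac1{Nm}\Big|\ip Z{(K_1,\ldots,K_r)\cdot Z}-N\prod_k\tr K_k\Big|
\]
tends to zero in every moment. Moreover, $\E\sup_U\fro{U^\top\cdot W}\le C\sqrt{Nm+L}$.
\end{lem}

The next identity connects the estimation of $S$ with that of $\sB$. We use it in both regimes.

\begin{prop}\label{prop:link}
Suppose that we observe $X$ and any side information that is independent of $(Z,W)$ given $U$. Then $\E\fro{\widehat S}^2\le bNm$ and
\[
N\,\E\tr(\sB\sB')=\frac1\beta\,\E\fro{\widehat S}^2+\E\fro{\bs A^\top\cdot\widehat S}^2+o(Nm),
\]
uniformly in $\beta>0$ and in the side information.
\end{prop}
\begin{proof}
The entries of $z=\E[Z\mid X,U]$ are independent centered normal variables with variances at most $b$. Since $\widehat S$ is the posterior mean of $\bs A\cdot z$, the first claim follows. The Jacobian of $\widehat S$ with respect to $X$ is $\sqrt\beta$ times the posterior covariance of $S$. Integration by parts in $Z$ therefore gives
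\[
\E\fro{\widehat S}^2=\E\ip Z{\bs A^\top\cdot\widehat S}=\beta\,\E\fro{\bs A^\top\cdot S'}^2-\beta\,\E\fro{\bs A^\top\cdot\widehat S}^2 .
\]
Now $\bs A^\top\cdot S'=(A_1^\top A_1',\ldots,A_r^\top A_r')\cdot Z'$, and $Z'$ is marginally standard normal. By Lemma~\ref{lem:unif}, $\E\fro{\bs A^\top\cdot S'}^2=N\,\E\tr(\sB\sB')+o(Nm)$.
\end{proof}

\subsection{Concentration of overlap matrices}

We need two settings. In each, $V_k$ is a matrix with $\ell_k$ columns and $\|V_k\|\le1$.
\begin{enumerate}
\item[(I)] The data are $X$, with $s=o(p)$. We set $V_k=U_k$, $\ell_k=m_k$ and $d_k=n_k$.
\item[(II)] The data are a fixed number of Gaussian channels of strength $O(p^2)$. Each input is a fixed tensor product of the vectors $B_k\in\Sy_k$, with repetitions allowed. We regard $V_k=B_k$ as one column, and set $\ell_k=1$ and $d_k=n_k^2/2$.
\end{enumerate}
For $\ell_k\times\ell_k$ matrices $h_k\succeq0$, add the side observations
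\begin{equation}\label{eq:side}
\sqrt{d_k}\,V_kh_k^{1/2}+\text{standard normal noise},\qquad k=1,\ldots,r .
\end{equation}
The overlap is $R_k=V_k^\top V_k'$. Its mean $Q_k=\E\,\widehat V_k^\top\widehat V_k$ satisfies $0\preceq Q_k\preceq I$, and the divergence $F(h)$ of all the data has gradient $\nabla_kF=\frac{d_k}2Q_k$.

\begin{prop}\label{prop:overlap}
Under Assumption~\ref{as:scale}, in both settings there are deterministic $h_k\succeq0$ with $\|h_k\|\to0$ at which $\E\fro{R_k-Q_k}^2=o(\ell_k)$ for all $k$.
\end{prop}

The proof rests on the following observation. If $\widehat V_k^\top\widehat V_k$ fluctuated, one could choose a further channel after seeing the data and gain more divergence than with any fixed channel. There are only $e^{O(\ell_k^2)}$ essentially different choices, which is too few for that.

\section{Ranks of smaller order than the dimensions}\label{sec:sub}

Attach a number $q_{k,a}\in[0,1)$ to each loading direction. For $\bs a\in[m_1]\times\cdots\times[m_r]$ put $y_{\bs a}(q)=\prod_k\theta_{k,a_k}q_{k,a_k}$, and define
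\[
\cP(q)=\frac N2\sum_{\bs a}\phi\big(\beta y_{\bs a}(q)\big)+\sum_{k=1}^r\frac{n_k}2\sum_{a=1}^{m_k}\iota(q_{k,a}).
\]
Let $q^*$ be a maximizer. We call it \emph{stable} if every sequence $q$ with $\cP(q)\ge\cP(q^*)-o(L)$ satisfies $\sum_{k,a}|q_{k,a}-q_{k,a}^*|=o(s)$. This excludes transition points, where distinct maxima tie.

\begin{thm}\label{th:sub}
Suppose that Assumption~\ref{as:scale} holds and $s=o(p)$. Then
\[
D=\max_q\cP(q)+o(ps).
\]
If $q^*$ is stable, then for every $k$
\[
\cR_k=\sum_{a=1}^{m_k}\theta_{k,a}^2\big(1-(q^*_{k,a})^2\big)+o(s),
\]
and the optimal denoising error is
\[
\beta\,\E\fro{S-\widehat S}^2=N\beta\tr\sB-N\sum_{\bs a}\frac{\beta^2y_{\bs a}(q^*)^2}{1+\beta y_{\bs a}(q^*)}+o(ps).
\]
\end{thm}

The proof is in Appendix~\ref{app:sub}. For orthonormal loadings the answer is one-dimensional. For $\bar\beta\in(0,\infty)$ let $\chi(x)=\phi(\bar\beta x)/\phi(\bar\beta)$. Let $\chi(x)=x^2$ if $\bar\beta=0$ and $\chi(x)=x$ if $\bar\beta=\infty$.

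\begin{cor}\label{cor:flat}
Let $n_k=p$, $m_k=s=o(p)$, $\Theta_k=I$ and $Ns^{r-2}\to\infty$. Suppose that $\beta\to\bar\beta\in[0,\infty]$ and $Ns^{r-1}\phi(\beta)/p\to\gamma\in(0,\infty)$. Put
\[
\gamma_c=\inf_{0<q<1}\frac{-r\,\iota(q)}{\chi(q^r)} .
\]
If $\gamma<\gamma_c$, then $\cR_k/s\to1$, the risk of the zero estimator. If $\gamma>\gamma_c$, then $\cR_k/s\to1-\bar q^2$, where $\bar q>0$ is the unique maximizer of $\gamma\chi(q^r)+r\iota(q)$.
\end{cor}
\begin{proof}
Up to a uniform $o(1)$, the quantity $2\cP/(ps)$ is the average over $\bs a$ of $f(q_{1,a_1},\ldots,q_{r,a_r})$, where $f(u)=\gamma\chi(\prod_ku_k)+\sum_k\iota(u_k)$. Stability follows if $f$ has a unique maximizer. Since $\iota(u)=-\sum_{j\ge2}u^j/j$, the inequality of arithmetic and geometric means shows that maximizers have equal coordinates. For $\gamma<\gamma_c$ the only one is zero. For $\gamma>\gamma_c$ they are positive. A positive critical point fixes the value of $(1+\bar\beta q^r)/(q^{2r-2}(1-q))$, or of $1/(q^{r-2}(1-q))$ if $\bar\beta=\infty$. The logarithms of these functions are strictly convex in $\log q$. So there are at most two such points, and at most one of them is a maximum.
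\end{proof}

\begin{ex}
Take $r=3$ and $N=1$. For $1\ll s\ll\sqrt p$ we have $\bar\beta=\infty$ and $\gamma_c\approx4.37$, and $\bar q$ jumps from $0$ to about $0.64$. For $\sqrt p\ll s\ll p$ we have $\bar\beta=0$ and $\gamma_c\approx7.91$, and $\bar q$ jumps to about $0.91$. These are the thresholds quoted in the Introduction. In the second range the loadings can be recovered although the core cannot.
\end{ex}

\section{Ranks proportional to the dimensions}\label{sec:ext}

\begin{assp}\label{as:ext}
Assumption~\ref{as:scale} holds with $s=p$. Moreover, $n_k^2/p^2\to w_k$ and $Nn\beta^2/p^2\to\lambda$. The empirical distribution of the $n_k$ eigenvalues of $B_k$ converges to a law $\mu_k$ that is not a point mass.
\end{assp}

Here $\beta\to0$, and the limits $w_k,\lambda$ are positive. We put $\lambda_k=\lambda/w_k$ and $\rho_k=\int x^2\,d\mu_k$. The proofs for this section are in Appendix~\ref{app:ext}.

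\subsection{Denoising one factor}

Fix $k$ and $h>0$, and consider $Y=\sqrt h\,B_k+G$ with $G$ a GOE matrix. The spectral distribution of $Y$ converges to the free convolution $\nu$ of the dilated law $\sqrt h\,\mu_k$ with the semicircle law. Its Cauchy transform $\sg(z)=\int(z-y)^{-1}d\nu(y)$ solves
\begin{equation}\label{eq:pastur}
\sg(z)=\int\frac{d\mu_k(x)}{z-\sg(z)-\sqrt h\,x}.
\end{equation}
By \citet{biane}, $\sg$ extends continuously to the real line, and $\nu$ has a density that is bounded and $\frac13$-H\"older with absolute constants. Define
\[
\eta_{k,h}(y)=\frac{y-2\operatorname{Re}\sg(y)}{\sqrt h}\ \text{ clipped to }[0,1],\qquad \sq_k(h)=\int\eta_{k,h}^2\,d\nu,\qquad\sq_k(0)=\Big(\int x\,d\mu_k\Big)^2 .
\]
Where the density is positive, the imaginary and real parts of \eqref{eq:pastur} give, with $u=y-\sg(y)$,
\begin{equation}\label{eq:kernel}
\int\frac{d\mu_k(x)}{|u-\sqrt h\,x|^2}=1,\qquad\eta_{k,h}(y)=\int\frac{x\,d\mu_k(x)}{|u-\sqrt h\,x|^2}.
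\end{equation}
In particular, clipping has no effect there. The optimality of this denoiser is known \citep{babp,mkmz,pbm}. We include a short proof of the form that we need.

\begin{lem}\label{lem:denoise}
For $h>0$ we have $\E\big|\E[B_k\mid Y]-\eta_{k,h}(Y)\big|^2\to0$ and $\E\big|\E[B_k\mid Y]\big|^2\to\sq_k(h)$. The function $\sq_k$ is continuous on $(0,\infty)$ and strictly increasing on $[0,\infty)$.
\end{lem}

\subsection{The limiting information and risk}

Let $\psi_k(h)=\int_0^h\sq_k$ and $\psi_k^*(q)=\sup_{h\ge0}\{hq-\psi_k(h)\}$. On $\prod_k[0,\rho_k]$ define
\[
\cP_\lambda(q)=\lambda\,q_1\cdots q_r-\sum_{k=1}^rw_k\,\psi_k^*(q_k).
\]

\begin{thm}\label{th:ext}
Under Assumption~\ref{as:ext}, $4D/p^2\to\max_q\cP_\lambda(q)$. Every maximizer solves
\begin{equation}\label{eq:fixed}
q_k=\sq_k\Big(\lambda_k\prod_{l\ne k}q_l\Big),\qquad k=1,\ldots,r .
\end{equation}
The maximizer $q^*$ is unique for all but countably many $\lambda$. Whenever it is unique,
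\[
\cR_k/n_k\;\to\;\rho_k-q_k^*\qquad\text{for every }k.
\]
\end{thm}

Thus each mode behaves like a matrix denoising problem, and its signal strength is set by how well the other modes are known.

\section{A polynomial-time algorithm}\label{sec:alg}

We keep Assumption~\ref{as:ext}. The proofs for this section are in Appendix~\ref{app:alg}.

\subsection{Iteration with orthogonal increments}

Like the power iteration of \citet{zz}, our algorithm contracts the sample covariance with the current estimates of the other modes. It differs in three ways. It contracts only with the change in these estimates. It replaces the component of the result along earlier iterates, where reuse of the data causes bias, by its predicted value. Finally, it applies $\eta_{k,h}$ instead of truncating the spectrum.

Fix $\epsilon>0$ and a number of rounds $T$. Starting from $h_k^0=0$ and $\pi_k^{-1}=0$, define the numbers
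\[
q_k^t=\sq_k(h_k^t),\qquad\pi_k^t=\prod_{l\ne k}q_l^t,\qquad h_k^{t+1}=\frac{\lambda_k\pi_k^t}{1+\epsilon^2},\qquad\Delta_k^t=h_k^{t+1}-h_k^t .
\]
By Lemma~\ref{lem:denoise}, $q_k^t$, $\pi_k^t$ and $h_k^t$ increase strictly with $t$.

\begin{algorithm}[ht]
\caption{Iteration with orthogonal increments}\label{alg}
Set $M_k^{-1}=Y_k^0=0$ and $M_k^0=(\int x\,d\mu_k)\,I$ for all $k$.\\
\For{$t=0,\ldots,T-1$, and within each round $k=1,\ldots,r$}{
$\sD=\big(\bigotimes_{l\ne k}M_l^t-\bigotimes_{l\ne k}M_l^{t-1}\big)\big/\sqrt{\pi_k^t-\pi_k^{t-1}}$.\\
$E=(Nn)^{-1/2}\sum_iX^{(i)}_{(k)}\sD X^{(i)\top}_{(k)}+\epsilon G$, where $G$ is a fresh GOE matrix.\\
Let $\Pi$ project $\Sy_k$ onto the orthogonal complement of $M_k^0,\ldots,M_k^t$.\\
$Y_k^{t+1}=Y_k^t+\Delta_k^tM_k^t+\sqrt{\Delta_k^t/(1+\epsilon^2)}\;\Pi E$.\\
$M_k^{t+1}=\eta_{k,h}\big(Y_k^{t+1}/\sqrt h\big)$ with $h=h_k^{t+1}$.
}
\end{algorithm}

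A round takes $O(Nnp)$ arithmetic operations, and the sample covariance is never formed.

\subsection{Exact error and optimality}

The right side of \eqref{eq:fixed} is monotone and continuous. So for $\epsilon=0$ the vectors $q^t$ increase to the smallest solution $\underline q$ of \eqref{eq:fixed}. For fixed $t$ they depend continuously on $\epsilon$.

\begin{thm}\label{th:alg}
Under Assumption~\ref{as:ext}, for fixed $\epsilon$ and $T$ and for any sequence of frames $U$,
\[
\fro{M_k^T-B_k}^2/n_k\;\to\;\rho_k-q_k^T\qquad\text{in probability and in mean.}
\]
For large $T$ and small $\epsilon$, this limit is arbitrarily close to $\rho_k-\underline q_k$. In particular, if \eqref{eq:fixed} has a unique solution, then the minimax risk is attained to any fixed accuracy in polynomial time.
\end{thm}

Both equality and strict inequality between $\underline q$ and $q^*$ occur.

\begin{prop}\label{prop:gap}
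\begin{enumerate}
\item[(i)] Suppose that each $\mu_k$ is the limiting spectral law of a log-concave, orthogonally invariant distribution on $\{0\preceq B\preceq I\}$, and that $(r-1)\var(\mu_k)\le(\int x\,d\mu_k)^2$. Then \eqref{eq:fixed} has a unique solution for every $\lambda$.
\item[(ii)] Let $w_k=1$ and $\mu_k=\alpha\delta_1+(1-\alpha)\delta_0$ for all $k$. If $\lambda\le\frac14(4\alpha^2)^{-(r-1)}$, then $\underline q_k/\rho_k\le4\alpha$. On the other hand, $q_k^*/\rho_k\to1$ as $\lambda\alpha^{r-1}\to\infty$.
\end{enumerate}
\end{prop}

\begin{ex}
The uniform distribution on $\{0\preceq B\preceq I\}$ is a Jacobi ensemble. Its limiting spectrum is the arcsine law, with mean $1/2$ and variance $1/8$. For this spectrum and one tensor of order three, there is therefore no computational--statistical gap at any signal strength. In contrast, consider orthonormal loadings with a small rank fraction $\alpha$. Throughout the window $\alpha^{-(r-1)}\ll\lambda\ll\alpha^{-2(r-1)}$, almost perfect recovery is possible, while the iteration recovers almost nothing.
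\end{ex}

\section{Conclusion}\label{sec:conc}

We have computed the information and the minimax risks of tensor probabilistic PCA for ranks of every order of growth. In the extensive-rank regime, the optimal error and the error of an efficient algorithm correspond to two solutions of the same scalar equations.

Three questions remain. We have not proved that every polynomial-time algorithm fails when $\underline q\ne q^*$. Our algorithm uses the spectra and the noise level, and we have not analyzed an adaptive version. Finally, Assumption~\ref{as:scale} excludes a bounded number of matrix observations. The unfoldings of the core are then not close to isotropic, and we expect different formulas.

\appendix

\section{Proofs of Section~\ref{sec:setup}}\label{app:setup}

We often let a parameter tend to its limit \emph{slowly}. This refers to the usual diagonal argument, applied to a bound that holds for each fixed value of the parameter. We also use the standard fact that every $L^j$ norm of the operator norm of a $d\times d'$ standard normal matrix is $O(\sqrt d+\sqrt{d'})$. By Jensen's inequality, this remains true if some variances are reduced.

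\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:unif}.}
The expression inside the absolute value is multilinear in the $K_k$. Its supremum is thus at most twice its maximum over $1/(2r)$-nets, whose product has $e^{O(s^2)}$ elements. For fixed $K_k$, the Hanson--Wright inequality gives the tail bound $2\exp(-c\min\{t^2/(Nm),t\})$. So every $L^j$ norm of the unnormalized supremum is $O(s\sqrt{Nm}+s^2)=o(Nm)$. For the second claim, write $\fro{U^\top\cdot W}=\sup_{\fro J\le1}\ip W{U\cdot J}$. This form is also multilinear, and a net of size $e^{O(L+Nm)}$ gives the bound. \qed

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:overlap}.}
Fix $\delta\in(0,1)$, and let $h$ maximize $F(h)-\sum_k\frac{d_k}{4\delta}\fro{h_k}^2$ over the product of the cones. A maximizer exists because $F$ is Lipschitz. Testing the first-order condition against the feasible point $(\delta Q_k)_k$ gives $h_k=\delta Q_k$.

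Fix $k$ and drop it from the notation. By maximality, increasing $h_k$ by $\Delta\succeq0$ gives
\begin{equation}\label{eq:touch}
F(h+\Delta)\le F(h)+\frac d2\tr(Q\Delta)+\frac d{4\delta}\fro\Delta^2 .
\end{equation}

\emph{Posterior fluctuations.} Let $C$ be the posterior covariance of the vectorized $V$. Take $\Delta=tI$ and let $t\downarrow0$ in \eqref{eq:touch}. By Lemma~\ref{lem:channel}, $\E\fro C^2\le\ell/(\delta d)$. The posterior mean $\Gamma$ of $(V-\widehat V)(V-\widehat V)^\top$ is the sum of the $\ell$ diagonal blocks of $C$, so $\fro\Gamma\le\sqrt\ell\fro C$. Now write
\[
R-\widehat V^\top\widehat V=(V-\widehat V)^\top V'+\widehat V^\top(V'-\widehat V).
\]
Given the data, the two terms are orthogonal, and each has mean squared norm at most $\sqrt\ell\fro\Gamma$. Hence
\begin{equation}\label{eq:thermal}
\E\fro{R-\widehat V^\top\widehat V}^2\le2\ell\sqrt{\ell/(\delta d)}=o(\ell).
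\end{equation}

\emph{Fluctuations with the data.} Let $J=\widehat V^\top\widehat V-Q$. Choose a $\frac14$-net of $\{0\preceq P\preceq I\}$ in operator norm, of size $e^{O(\ell^2)}$. Let $P_*$ be a net point nearest to the projection onto the positive eigenspaces of $J$. Since $\E\tr J=0$,
\[
\E\tr(P_*J)\ge\tfrac14\E\|J\|_* .
\]
For each $P$ in the net, add a channel \eqref{eq:side} with parameter $\delta^2P$, using the same fresh noise for all $P$. Let $\Phi_P$ be the log-likelihood ratio of the enlarged data with respect to pure noise. Then $\E\Phi_P=F(h+\delta^2P)$.

Given the old data, $P_*$ is fixed and the new observation is a Gaussian channel whose input has the posterior law. Convexity and the gradient formula at zero give
\[
\E\Phi_{P_*}\ge F(h)+\frac{d\delta^2}2\,\E\tr(P_*\widehat V^\top\widehat V).
\]
On the other hand, $\E\Phi_{P_*}\le\E F(h+\delta^2P_*)+\Xi$, where $\Xi=\E\max_P(\Phi_P-\E\Phi_P)$. Together with \eqref{eq:touch}, these bounds yield
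\begin{equation}\label{eq:quenched}
\E\fro J^2\le\E\|J\|_*\le2\delta\ell+\frac{8\,\Xi}{d\delta^2}.
\end{equation}

It remains to show that $\Xi=o(d\ell)$. Given $U$, each $\Phi_P$ is a function of standard normal variables, and by orthogonal invariance $\E[\Phi_P\mid U]$ is constant. The Maurey--Pisier inequality \citep[Theorem~2.2]{pisier} states that $\E\,c(f(g)-\E f(g))\le\E\,c(\frac\pi2\nabla f(g)\tilde g)$ for convex $c$ and independent standard normal $g,\tilde g$. Taking $c$ to be the maximum over the net gives $\Xi=O(\ell\Lambda)$, where $\Lambda=\E\max_P\|\nabla\Phi_P\|$.

The gradient with respect to the noise of a channel is the posterior mean of its signal. For \eqref{eq:side} it has norm $O(\sqrt{d\ell})=o(d)$. For the channels in setting (II) it has norm $O(p)=o(d)$. In setting (I), $\nabla_W\Phi_P$ is the posterior mean of $\beta\sB(I+\beta\sB)^{-1}X$. Its norm is at most
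\[
b\sup_{U'}\fro{U'^\top\cdot X}\le b\sqrt\beta\fro Z+b\sup_{U'}\fro{U'^\top\cdot W},
\]
and the expectation of this is $O(\sqrt L)$ by Lemma~\ref{lem:unif}. Also $\nabla_Z\Phi_P=\sqrt\beta\bs A^\top\cdot\nabla_W\Phi_P$. Since $\beta=O(1+L/(Nm))$,
\[
\frac{\Lambda^2}{d^2}=O\Big(\frac{(1+\beta)s}p\Big)=O\Big(\frac sp+\frac{s^2}{Nm}\Big)=o(1).
\]
Combine \eqref{eq:thermal} and \eqref{eq:quenched}, and let $\delta\to0$ slowly. \qed

\medskip
We will pass from $\sB$ to its factors by the following elementary fact.

\begin{lem}\label{lem:squeeze}
Let $\omega_1,\ldots,\omega_r$ be sequences of random variables in $[0,1]$. Suppose that $\limsup\E\omega_k^j\le c_k^j$ for all $j$ and $k$, and that $\E\prod_k\omega_k\to\prod_kc_k>0$. Then $\omega_k\to c_k$ in probability.
\end{lem}
\begin{proof}
Markov's inequality with large $j$ gives $(\omega_k-c_k)_+\to0$ in probability. So $\prod_k\min(\omega_k,c_k)$ converges in mean to its upper bound $\prod_kc_k$.
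\end{proof}

\section{Proof of Theorem~\ref{th:sub}}\label{app:sub}

We work in setting (I), with one more channel $\mathsf H^{1/2}Z+\text{noise}$, where $\mathsf H\succeq0$ acts on each core. The divergence $F(\beta,\mathsf H,h)$ is jointly convex, and $D=F(\beta,0,0)$. Put
\[
\sR=\bigotimes_k\Theta_k^{1/2}R_k\Theta_k^{1/2},\qquad\sQ=\bigotimes_k\Theta_k^{1/2}Q_k\Theta_k^{1/2},\qquad\Psi(Q)=\frac N2\tr\phi(\beta\sQ).
\]
By Lemma~\ref{lem:channel},
\begin{equation}\label{eq:derivs}
\partial_\beta F=\tfrac12\E\ip Z{\sR Z'},\qquad\partial_{\mathsf H}F[\sQ]=\tfrac12\E\ip Z{\sQ Z'} .
\end{equation}
The function $\Psi$ is convex in each $Q_k$. Since $0\le\phi'\le b$ on $[0,\beta]$ and $Nm\beta b\asymp L$,
\begin{equation}\label{eq:gradPsi}
0\preceq\nabla_k\Psi(Q)\preceq Cn_kI\qquad\text{whenever all }0\preceq Q_l\preceq I .
\end{equation}

\emph{Step 1: no tensor signal.} The variables decouple, and $F(0,\mathsf H,g)=\frac N2\tr\phi(\mathsf H)+\sum_kF_k(g_k)$. Here $F_k$ is the divergence of the $k$th channel \eqref{eq:side} alone. We claim that, uniformly over bounded $\|g\|$,
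\begin{equation}\label{eq:Fk}
F_k(g)=\frac{n_k}2\tr\phi(g)+o(L).
\end{equation}
This holds exactly for a matrix $\widetilde U$ with independent $N(0,1/n_k)$ entries. The polar factor of $\widetilde U$ has the law of $U_k$, and $\E\fro{\widetilde U-U_k}^2\le\E\fro{\widetilde U^\top\widetilde U-I}^2=O(s^2/p)$. Both matrices have expected Gram matrix $I$, so Lemma~\ref{lem:cont} gives \eqref{eq:Fk}.

\emph{Step 2: lower bound.} At a point $(0,\mathsf H,g)$ we have $Q_k=\frac2{n_k}\nabla F_k(g_k)$, and the two derivatives in \eqref{eq:derivs} agree by independence. Take $\mathsf H=\beta\sQ$. The tangent plane at this point, evaluated at $(\beta,0,0)$, gives
\begin{equation}\label{eq:lower}
D\ge\Psi(Q)+\sum_k\Big[F_k(g_k)-\frac{n_k}2\tr(Q_kg_k)\Big].
\end{equation}
To choose $g$, start from $Q_k^*=\diag(q_k^*)$. For $k=1,\ldots,r$ in turn, let $\frac{n_k}2g_k$ be $\nabla_k\Psi$ at the current tuple, and replace $Q_k^*$ by $Q_k=\frac2{n_k}\nabla F_k(g_k)$. By convexity, this changes $\Psi$ by at least $\frac{n_k}2\tr g_k(Q_k-Q_k^*)$. By \eqref{eq:gradPsi}, the $g_k$ are bounded. Hence \eqref{eq:Fk} and \eqref{eq:lower} give
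\[
D\ge\Psi(Q^*)+\sum_k\frac{n_k}2\tr\big[\phi(g_k)-g_kQ_k^*\big]-o(L)\ge\cP(q^*)-o(L),
\]
where we used $\tr\phi(g)\ge\sum_a\phi(g_{aa})$.

\emph{Step 3: upper bound.} We work at $(\beta,0,h)$, with $h$ from Proposition~\ref{prop:overlap}. Let $z=\E[Z\mid X,U]$, and let $z'$ be the same function of $(X,U')$. Conditioning on the data, $U$ and $U'$ shows that the two derivatives in \eqref{eq:derivs} differ by $\frac12\E\ip z{(\sR-\sQ)z'}$. Replacing one mode at a time gives
\[
\fro{(\sR-\sQ)z'}\le\sum_k\fro{R_k-Q_k}\,\|z'_{(k)}\| .
\]
The entries of $z$ are independent normal variables with variances at most $b$, and $Nm/s\gg s$. So the $L^4$ norms of $\fro z$ and $\|z'_{(k)}\|$ are $O(\sqrt{bNm})$ and $O(\sqrt{bNm/s})$. By H\"older's inequality,
\[
\beta\,\partial_\beta F=\partial_{\mathsf H}F[\beta\sQ]+o(L).
\]
Evaluate the tangent plane at $(\beta,0,h)$ at the point $(0,\beta\sQ,g)$. Since $\|h_k\|\to0$, we get for every $g$
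\[
D\le F(\beta,0,h)\le\Psi(Q)+\sum_k\Big[F_k(g_k)-\frac{n_k}2\tr(Q_kg_k)\Big]+o(L).
\]
Let $\widetilde Q_k$ be $Q_k$ with its eigenvalues capped at $1-\delta$, where $\delta\to0$ slowly. Take $g_k=\widetilde Q_k(I-\widetilde Q_k)^{-1}$. By \eqref{eq:gradPsi} and \eqref{eq:Fk},
\[
D\le\Psi(\widetilde Q)+\sum_k\frac{n_k}2\tr\iota(\widetilde Q_k)+o(L).
\]
Let $q_k$ list the eigenvalues of $\widetilde Q_k$ in decreasing order. Horn's inequality \citep[Section~3.3]{hj} gives
\begin{equation}\label{eq:horn}
\tr f(\Theta_k^{1/2}\widetilde Q_k\Theta_k^{1/2})\le\sum_af(\theta_{k,a}q_{k,a})
\end{equation}
for every continuous $f$ on $[0,1]$ such that $f(e^t)$ is convex and nondecreasing. These conditions hold for $f(x)=x^2$. They also hold for $f(x)=\phi(\beta x)-\beta bx^2/4$, because $x\partial_x\phi(\beta x)$ and $(x\partial_x)^2\phi(\beta x)$ are both at least $\beta bx^2$. Applying \eqref{eq:horn} one mode at a time, we obtain
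\[
D\le\cP(q)-\frac{N\beta b}8\Big(\sum_{\bs a}y_{\bs a}(q)^2-\fro{\widetilde\sQ}^2\Big)+o(L),
\]
where the term in parentheses is nonnegative. With Step~2, this proves the formula for $D$. It also shows that
\begin{equation}\label{eq:near}
\cP(q)\ge\cP(q^*)-o(L),\qquad\fro\sQ^2=\sum_{\bs a}y_{\bs a}(q)^2+o(m).
\end{equation}

\emph{Step 4: denoising.} Assume from now on that $q^*$ is stable. Let $v(\beta)=\max_q\cP$ and
\[
\mathcal E(q)=2\beta\,\partial_\beta\cP(q)=N\sum_{\bs a}\frac{\beta^2y_{\bs a}(q)^2}{1+\beta y_{\bs a}(q)} .
\]
The function $\mathcal E$ is $O(L)$, its partial derivatives are $O(p)$, and $\beta^2\partial_\beta^2\cP=O(L)$. If $\delta\to0$, maximizers at $(1\pm\delta)\beta$ are within $o(L)$ of optimal at $\beta$. Stability then gives
\[
v((1\pm\delta)\beta)=v(\beta)\pm\tfrac\delta2\,\mathcal E(q^*)+o(\delta L).
\]
The convex functions $F(\cdot,0,0)$ and $F(\cdot,0,h)$ are both within $o(L)$ of $v$ on $[\beta/2,2\beta]$. Compare their derivatives with difference quotients, letting $\delta\to0$ slowly. This yields
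\[
\beta\,\E\fro{\widehat S}^2=\mathcal E(q^*)+o(L)
\]
both with and without the side observations. The denoising formula follows.

\emph{Step 5: loadings.} By the tower property and Step~4, the two versions of $\widehat S$ differ by $o(L/\beta)=o(bNm)$ in mean squared norm. By Proposition~\ref{prop:link}, the two versions of $\E\tr(\sB\sB')$ differ by $o(m)$. With the side observations, this quantity is $\E\fro\sR^2=\fro\sQ^2+o(m)$. So \eqref{eq:near} and stability give, for the data $X$ alone,
\[
\E\prod_k\omega_k=\prod_kc_k+o(1),\qquad\text{where }\ \omega_k=\frac{\tr(B_kB_k')}{m_k},\quad c_k=\frac1{m_k}\sum_a(\theta_{k,a}q_{k,a}^*)^2 .
\]
The moment $\E\omega_k^j$ is a multiple of the mean squared norm of the posterior mean of $B_k^{\otimes j}$. It can only increase when we add the side observations. Proposition~\ref{prop:overlap}, \eqref{eq:horn} and stability therefore give $\E\omega_k^j\le c_k^j+o(1)$.

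Pass to a subsequence on which the $c_k$ converge. If all limits are positive, Lemma~\ref{lem:squeeze} gives $\E\omega_k-c_k\to0$. If one limit is zero, then $\sum_{\bs a}y_{\bs a}(q^*)=o(m)$. As $\phi(\beta y)\le y\phi(\beta)$, the first term of $\cP(q^*)$ is then $o(L)$. Since $\cP(q^*)\ge0$ and $\iota(q)\le-q^2/2$, all $c_k$ tend to zero, and again $\E\omega_k-c_k\to0$. The claim now follows from \eqref{eq:risk}. \qed

\section{Proofs of Section~\ref{sec:ext}}\label{app:ext}

\noindent\textbf{Proof of Lemma~\ref{lem:denoise}.}
We drop the index $k$ and write $d=n_k$ and $M=\E[B\mid Y]$. The density of $\nu$ is uniformly H\"older and depends weakly continuously on $h$. It is therefore continuous in $h$ both uniformly and in $L^2$, and its Hilbert transform is continuous in $L^2$. So $\sq$ is continuous on $(0,\infty)$.

For smooth $f$ with compact support, Gaussian integration by parts gives
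\[
\E\nip G{f(Y)}\to\iint\frac{f(x)-f(y)}{x-y}\,d\nu(x)\,d\nu(y)=\int2\operatorname{Re}\sg\cdot f\,d\nu .
\]
Using the Gaussian Poincar\'e inequality, invariance and approximation, we deduce that
\begin{equation}\label{eq:test}
\nip B{f(Y)}\to\int\eta_hf\,d\nu\qquad\text{in probability}
\end{equation}
for bounded continuous $f$ and for indicators of intervals. The same holds along any sequence of strengths that converges to $h$. In particular, $\E|M-\eta_h(Y)|^2=\E|M|^2-\sq(h)+o(1)$. It remains to show that $\limsup\E|M|^2\le\sq(h)$.

Let $C$ be the posterior covariance of $B$ on $\Sy$. By Lemma~\ref{lem:channel},
\begin{equation}\label{eq:dq}
\frac{\mathrm d}{\mathrm dh}\E|M|^2=\frac{d^2}2\,\E\fro C^2 .
\end{equation}
Since $|M|\le1$, this derivative is at most $1/\delta$ at some $h'\in[h,h+\delta]$. We work at $h'$, along a subsequence on which $h'\to h''$. By equivariance, $M$ is diagonal in the eigenbasis of $Y$. If $x_i$ and $y_i$ are the respective eigenvalues, the Jacobian $\frac{d^2}2\sqrt{h'}\,C$ of the map $Y\mapsto M$ has the ratios $(x_i-x_j)/(y_i-y_j)$ among its eigenvalues. Hence
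\[
\E\sum_{i<j}\Big(\frac{x_i-x_j}{y_i-y_j}\Big)^2\le\frac{d^2h'}{2\delta}.
\]
Cut the line into intervals of length $\epsilon$, and obtain $\overline M$ by averaging the $x_i$ over each interval. An interval that contains $d'$ eigenvalues contributes $\frac1{dd'}\sum(x_i-x_j)^2$ to $|M-\overline M|^2$, where the sum runs over its pairs. The intervals with $d'\ge\epsilon^{3/2}d$ thus contribute $O(\sqrt\epsilon/\delta)$ in expectation. The others contain an expected fraction $O(\sqrt\epsilon)$ of the eigenvalues. So $\E|M-\overline M|^2=O(\sqrt\epsilon/\delta)$.

By \eqref{eq:test}, $\E|\overline M|^2=\E\nip{\overline M}B=\E\nip{\overline M}{\eta_{h''}(Y)}+o(1)$. The Cauchy--Schwarz inequality gives $\E|\overline M|^2\le\sq(h'')+o(1)$. Since $\E|M|^2$ increases with the strength, the required bound follows on letting $\epsilon\to0$ and then $\delta\to0$.

For strict monotonicity, note that $\fro C^2\ge(\tr C)^2/\dim\Sy$. So \eqref{eq:dq} gives $\sq(h')-\sq(h)\ge(h'-h)(\rho-\sq(h'))^2$ for $h'>h\ge0$. If $\sq(h')=\rho$, then $|B-\eta_{h'}(Y)|\to0$, and so $|BG-GB|=|BY-YB|\to0$ in probability. This is impossible, because $|BG-GB|^2$ has bounded moments and its mean tends to $2\var(\mu)>0$. \qed

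\medskip
\noindent\textbf{Proof of Theorem~\ref{th:ext}.}
\emph{Step 1: maximizers.} The function $\cP_\lambda$ is upper semicontinuous. Its maximum $v(\lambda)$ is positive, because $\psi_k^*\ge0$ vanishes at $\sq_k(0)>0$. So a maximizer has positive coordinates. Its $k$th coordinate maximizes $h_kq-\psi_k^*(q)$, where $h_k=\lambda_k\prod_{l\ne k}q_l$. By convex duality, $q_k=\psi_k'(h_k)$, which is \eqref{eq:fixed}.

The product $q_1\cdots q_r$ is supermodular. If there are two maximizers, their coordinatewise minimum and maximum are thus maximizers with different products. The convex function $v$ is then not differentiable at $\lambda$, which happens at most countably often. If the maximizer is unique, then $v'(\lambda)=\prod_kq_k^*$.

\emph{Step 2: the rank-one model.} Regard $\sB$ as a rank-one element of $\Sy_1\otimes\cdots\otimes\Sy_r$. Observe it through a Gaussian channel of strength $t=Nn\beta^2/2$. For fixed $l$, $j$ and $\delta\ge0$, also observe $B_l^{\otimes j}$ at strength $\delta p^2/2$. Let $\widetilde D(\delta)$ be the divergence of these data. We are in setting (II), with $R_k=\nip{B_k}{B_k'}$. The derivatives of the divergence in the two strengths are $\frac12\E\prod_kR_k$ and $\frac12\E R_l^j$. By Lemma~\ref{lem:denoise}, the channel \eqref{eq:side} alone, with parameter $g$, has divergence $\frac{n_k^2}4(\psi_k(g)+o(1))$ and mean overlap $\sq_k(g)+o(1)$.

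Take the tangent plane at the point given by Proposition~\ref{prop:overlap}. Evaluate it where both strengths vanish and the side parameters are fixed numbers $g_k$. Along a subsequence with $Q_k\to q_k$, this gives
\[
\frac{4\widetilde D(\delta)}{p^2}\le\lambda\prod_kq_k+\delta q_l^j+\sum_kw_k\big[\psi_k(g_k)-g_kq_k\big]+o(1).
\]
Minimizing over $g$, we get
\begin{equation}\label{eq:liftup}
\limsup\frac{4\widetilde D(\delta)}{p^2}\le\max_q\big\{\cP_\lambda(q)+\delta q_l^j\big\}.
\end{equation}
Conversely, let $\delta=0$. Take the tangent plane at strength zero, with the side parameters $h_k$ of Step~1, and evaluate it at strength $t$ with no side observations. The modes are independent at the point of tangency, so $4\widetilde D(0)/p^2\ge v(\lambda)-o(1)$.

\emph{Step 3: equivalence.} Since $\beta\to0$, Proposition~\ref{prop:link} gives, uniformly in $\beta'\le\beta$ and in the side information,
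\begin{equation}\label{eq:immse}
\frac{\partial F}{\partial\beta'}=\frac12\E\fro{\widehat S}^2=\frac{Nn\beta'}2\Big(\E\prod_kR_k+o(1)\Big).
\end{equation}
Observe $X$ at strength $\beta'$, the rank-one channel at strength $Nn(\beta^2-\beta'^2)/2$, and the channel for $B_l^{\otimes j}$. By \eqref{eq:immse}, the total derivative of the divergence in $\beta'$ is $o(Nn\beta)$. Let $D(\delta)$ be the divergence at $\beta'=\beta$. Integrating over $[0,\beta]$ gives $D(\delta)=\widetilde D(\delta)+o(p^2)$. For $\delta=0$ this proves the first claim.

\emph{Step 4: risk.} Suppose that $q^*$ is unique, and consider the data $X$ alone. By adding noise and rescaling one can lower $\beta$, so $\E\prod_kR_k=\E|\widehat\sB|^2$ is nondecreasing in $\lambda$. By \eqref{eq:immse}, its integral over $[0,\lambda']$ tends to $v(\lambda')$ for every $\lambda'$. Hence $\E\prod_kR_k\to v'(\lambda)=\prod_kq_k^*$.

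Convexity in $\delta$ gives $D(\delta)\ge D+\frac{\delta p^2}4\E R_l^j$. Combining this with \eqref{eq:liftup} and letting $\delta\downarrow0$, we get $\limsup\E R_l^j\le(q_l^*)^j$. Lemma~\ref{lem:squeeze} and \eqref{eq:risk} complete the proof. \qed

\section{Technical proofs for Section~\ref{sec:alg}}\label{app:alg}

\subsection*{Adaptive contractions are nearly Gaussian}

For operators $\sK,\sK'$ on the tensor space, put $\Gamma(\sK,\sK')=\ip{\Sigma\sK X}{\sK'X}/(Nn)$. In a product $H\otimes\sD$, the first factor acts on the mode under consideration and the second on the remaining modes.

\begin{lem}\label{lem:gamma}
There is a random variable $\zeta$, tending to zero in every moment, such that
\[
\big|\Gamma(H\otimes\sD,\sK)-\nip{H\otimes\sD}\sK\big|\le\zeta\,|H|
\]
for all $k$, all $H\in\Sy_k$, and all Kronecker products $\sD,\sK$ of matrices of norm at most one.
\end{lem}
\begin{proof}
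The variable $\kappa=1+\max_kn_k\|X_{(k)}\|^2/(Nn)$ has bounded moments. Replacing $\Sigma$ by $I$ in $\Gamma$ costs at most $\beta\kappa|H|$. After this replacement, the difference has the form $\nip HJ$ for all square matrices $H$, with $\|J\|\le\kappa$. The array $X$ is $\Sigma^{1/2}$ applied to a standard normal array, and $\|\Sigma^{1/2}-I\|\le\beta$. So Lemma~\ref{lem:unif}, with $n_k$ in place of $m_k$, bounds $\|J\|_*/n_k=\sup_{\|H\|\le1}\nip HJ$ by a variable that tends to zero in every moment, uniformly in $\sD$ and $\sK$. Finally, $|J|^2\le\|J\|\,\|J\|_*/n_k$.
\end{proof}

Consider one step of Algorithm~\ref{alg}, and write $E=\cT(X)+\epsilon G$. Index the earlier steps by $j$, with modes $k_j$, weights $\sD_j$ and responses $E_j=\cT_j(X)+\epsilon G_j$. Let $\cF$ be generated by $U$ and the $E_j$. The weights and $\Pi$ are $\cF$-measurable. Each weight is a combination, with fixed coefficients, of two Kronecker products of matrices of norm at most one. Put
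\[
\overline\cT=\sqrt{N/n}\,(\tr\sD)\,I+\frac{\beta\sqrt{Nn}}{n_k}\Big\langle\sD,\bigotimes_{l\ne k}B_l\Big\rangle_\circ B_k,\qquad\xi=\Pi(E-\overline\cT).
\]
The matrix $\overline\cT$ would be the mean of $\cT(X)$ given $U$ if $\sD$ did not depend on the data.

\begin{lem}\label{lem:stein}
Suppose that, in probability, $|\sD|\to1$ and $\nip\sD{\sD_j}\to0$ for all $j$ with $k_j=k$. Then, on an enlarged probability space, there is a GOE matrix $\widetilde G$ independent of $\cF$ such that $\E|\xi-\sqrt{1+\epsilon^2}\,\widetilde G|^2\to0$.
\end{lem}
\begin{proof}
Each $\sD_j$ is a function of earlier responses. So, given $\cF$, the density of $X$ is proportional to
\[
\exp\Big(-\frac12\ip X{\Sigma^{-1}X}-\sum_j\frac{n_{k_j}^2}{4\epsilon^2}\,|E_j-\cT_j(X)|^2\Big),
\]
with all weights held fixed. The gradient of its logarithm is
\[
-\Sigma^{-1}X+\sum_j\frac{n_{k_j}}{\epsilon\sqrt{Nn}}\,(G_j\otimes\sD_j)X .
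\]
Let $H$ lie in the range of $\Pi$, and let $f$ be a smooth test function on this range. Put $c=2/n_k^2$. The vector field $\Sigma(H\otimes\sD)X/(n_k\sqrt{Nn})$ has divergence $\nip H{\overline\cT}$, and its inner product with $\Sigma^{-1}X$ is $\nip H{\cT(X)}$. Integrating by parts along it, conditionally on $\cF$, gives
\[
\E\big[\nip H{\cT(X)-\overline\cT}f(\xi)\big]=c\,\E\,\Gamma\big(H\otimes\sD,\nabla f(\xi)\otimes\sD\big)+\sum_j\frac{n_{k_j}}{\epsilon n_k}\E\big[\Gamma(H\otimes\sD,G_j\otimes\sD_j)f(\xi)\big].
\]
For a linear functional $\ell$ independent of the fresh matrix $G$, integration by parts in $G$ gives $\E[\ell(\Pi G)f(\xi)]=c\epsilon\,\E\,\ell(\nabla f(\xi))$. Combining the two identities, with $\tau=c(1+\epsilon^2)$, we find
\[
\E\big[\nip H\xi f(\xi)\big]=\tau\,\E\nip H{\nabla f(\xi)}+\E\big[\nip Hef(\xi)\big],
\]
where $e$ is the element of the range of $\Pi$ defined by
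\[
\nip He=\frac1\epsilon\Big[\Gamma(H\otimes\sD,\Pi G\otimes\sD)-\nip HG\Big]+\sum_j\frac{n_{k_j}}{\epsilon n_k}\,\Gamma(H\otimes\sD,G_j\otimes\sD_j).
\]
Hence the conditional law of $\xi$ has score $-(\xi-\E[e\mid\xi,\cF])/\tau$. Its Fisher information relative to $N(0,\tau I)$ is at most $\E[|e|^2\mid\cF]/\tau^2$. The Gaussian logarithmic Sobolev and Talagrand inequalities \citep{bgl} bound the squared Wasserstein distance by $\tau^2$ times this information, and thus by $\E[|e|^2\mid\cF]$.

It remains to show that $\E|e|^2\to0$. The norms $\|G_j\|$ have bounded moments. So does $\|\Pi G\|$, because $|G-\Pi G|$ is of order $1/p$. By Lemma~\ref{lem:gamma}, we may replace each $\Gamma$ by the corresponding inner product. The first term becomes $(|\sD|^2-1)\nip HG/\epsilon$. A term with $k_j=k$ becomes $\nip\sD{\sD_j}\nip H{G_j}/\epsilon$. Both are negligible by hypothesis and boundedness of the weights. A term with $k_j\ne k$ becomes exactly zero, since the mode-$k$ factors of $\sD_j$ are zero or among $M_k^0,\ldots,M_k^t$, and $H$ is orthogonal to these.

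Finally, take an optimal coupling given $\cF$. Complete the Gaussian vector by an independent component in the kernel of $\Pi$. This component has mean squared norm $O(1/p^2)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:alg}}

The algorithm is equivariant in law, so we may take $U$ to be Haar distributed. We prove the following by induction on $t$. There are independent GOE matrices $\widetilde G_k^i$, $i<t$, independent of $U$, such that for all $k$ and all $j\le t$
\begin{equation}\label{eq:induct}
\Big|Y_k^j-\sum_{i<j}\Big(\Delta_k^iB_k+\sqrt{\Delta_k^i}\,\widetilde G_k^i\Big)\Big|\to0\qquad\text{in probability.}
\end{equation}
These matrices will be functions of $U$, of the responses so far, and of independent auxiliary randomness. The case $t=0$ is trivial.

Assume \eqref{eq:induct}. The sum in it is a sufficient statistic for its terms, and it is a Gaussian channel of strength $h_k^j$. Each $\eta_{k,h}$ is a uniform limit of Lipschitz functions, and these act on $\Sy_k$ with the same Lipschitz constants. So Lemma~\ref{lem:denoise} shows that $M_k^j$ is asymptotically the posterior mean of $B_k$ given the first $j$ terms. These posterior means form a martingale. Using also the Gaussian Poincar\'e inequality and invariance, we obtain, in probability,
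\begin{equation}\label{eq:gram}
\nip{M_k^i}{M_k^j}\to q_k^{\min(i,j)},\qquad\nip{B_k}{M_k^j}\to q_k^j,\qquad0\le i,j\le t .
\end{equation}

Now consider step $k$ of round $t$. The limiting Gram matrix in \eqref{eq:gram} is invertible, because $0<q_k^0<\cdots<q_k^t$. Hence $|\Pi B_k-(B_k-M_k^t)|\to0$. Taking products over $l\ne k$ in \eqref{eq:gram} verifies the hypotheses of Lemma~\ref{lem:stein}. It also gives $\nip\sD{\bigotimes_{l\ne k}B_l}\to(\pi_k^t-\pi_k^{t-1})^{1/2}$. Since $\Pi I=0$ and $\beta\sqrt{Nn}/n_k\to\sqrt{\lambda_k}$, the lemma yields
\[
\Big|\frac{\Pi E}{\sqrt{1+\epsilon^2}}-\sqrt{\Delta_k^t}\,(B_k-M_k^t)-\widetilde G_k^t\Big|\to0\qquad\text{in probability.}
\]
We construct $\widetilde G_k^t$ from $\cF$, $E$ and new auxiliary randomness. Given $\cF$, it is a GOE matrix and is independent of the earlier ones. It is therefore independent of them and of $U$ jointly. Substituting into the update for $Y_k^{t+1}$ cancels the term $\Delta_k^tM_k^t$ and proves \eqref{eq:induct} for $t+1$.

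The theorem follows from \eqref{eq:gram} at $t=T$, as the loss is bounded. \qed

\subsection*{Proof of Proposition~\ref{prop:gap}}

(i) Couple the log-concave matrix with $B_k$ by giving them the same eigenvectors and matching their ordered eigenvalues. Their mean squared distance in $\Sy_k$ tends to zero. By Lemma~\ref{lem:cont} and convexity, both have the same limiting function $\sq_k$. For the log-concave prior, the inequality of \citet{bl} gives $\|C\|\le2/(n_k^2h)$ in \eqref{eq:dq}. That derivative is thus at most $\E\tr C/h$. Passing to the limit, $h(\rho_k-\sq_k(h))$ is nondecreasing. So $\sq_k$ is locally Lipschitz on $(0,\infty)$, and almost everywhere
\[
\frac{h\,\sq_k'(h)}{\sq_k(h)}\le\frac{\rho_k-\sq_k(h)}{\sq_k(h)}<\frac{\var(\mu_k)}{\sq_k(0)}\le\frac1{r-1}.
\]
Hence $\sq_k(c^{r-1}h)<c\,\sq_k(h)$ for $c>1$ and $h>0$. If $q\ne\tilde q$ both solve \eqref{eq:fixed}, we may assume that $c=\max_k\tilde q_k/q_k>1$. Then \eqref{eq:fixed} gives $\tilde q_k<cq_k$ for all $k$, which is a contradiction.

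(ii) Here $\rho_k=\alpha$. Let $h\le1/4$. By the first identity in \eqref{eq:kernel}, one of $|u|$ and $|u-\sqrt h|$ is at least one, so $|u-\sqrt h|\ge1/2$. The second identity gives $\eta_{k,h}\le4\alpha$ almost everywhere with respect to $\nu$. Since $\int\eta_{k,h}\,d\nu=\alpha$ by \eqref{eq:test}, we get $\sq_k(h)\le4\alpha^2$. Under the stated bound on $\lambda$, induction gives $h_k^t\le1/4$ and $q_k^t\le4\alpha^2$ for all $t$. This proves the first claim.

For the second, let $P$ be the projection onto the leading eigenvectors of $Y=\sqrt hB_k+G$, with the same rank as $B_k$. From $\nip Y{P-B_k}\ge0$ we get
\[
\tfrac{\sqrt h}2\,|P-B_k|^2\le\|G\|\sqrt{2\alpha+o(1)}\;|P-B_k| .
\]
Since $\|G\|\to2$, this gives $\alpha-\sq_k(h)\le32\alpha/h$. For $\delta\in(0,1)$, the supremum defining $\psi_k^*((1-\delta)\alpha)$ can therefore be restricted to $h\le32/\delta$, and it is at most $32\alpha/\delta$. Comparing $\cP_\lambda(q^*)$ with the value at $q_k=(1-\delta)\alpha$ yields
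\[
\prod_k\frac{q_k^*}\alpha\ge(1-\delta)^r-\frac{32r}{\delta\lambda\alpha^{r-1}} .
\]
Each factor on the left is at most one, and the claim follows. \qed

\begin{thebibliography}{99}\small

\bibitem[Bakry et~al.(2014)]{bgl}
Bakry, D., Gentil, I., and Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.

\bibitem[Barbier(2021)]{barbier}
Barbier, J. (2021). Overlap matrix concentration in optimal Bayesian inference. \emph{Information and Inference}, 10.

\bibitem[Barbier et~al.(2024)]{bkr}
Barbier, J., Ko, J., and Rahman, A.~A. (2024). A multiscale cavity method for sublinear-rank symmetric matrix factorization. arXiv:2403.07189.

\bibitem[Barbier and Macris(2022)]{bm22}
Barbier, J. and Macris, N. (2022). Statistical limits of dictionary learning: random matrix theory and the spectral replica method. \emph{Physical Review E}, 106.

\bibitem[Barbier et~al.(2017)]{bmm}
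Barbier, J., Macris, N., and Miolane, L. (2017). The layered structure of tensor estimation and its mutual information. In \emph{Allerton Conference}.

\bibitem[Biane(1997)]{biane}
Biane, P. (1997). On the free convolution with a semi-circular distribution. \emph{Indiana University Mathematics Journal}, 46.

\bibitem[Bolthausen(2014)]{bolthausen}
Bolthausen, E. (2014). An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Communications in Mathematical Physics}, 325.

\bibitem[Brascamp and Lieb(1976)]{bl}
Brascamp, H.~J. and Lieb, E.~H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{Journal of Functional Analysis}, 22.

\bibitem[Bun et~al.(2016)]{babp}
Bun, J., Allez, R., Bouchaud, J.-P., and Potters, M. (2016). Rotational invariant estimator for general noisy matrices. \emph{IEEE Transactions on Information Theory}, 62.

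\bibitem[Chen et~al.(2022)]{cmx}
Chen, H.-B., Mourrat, J.-C., and Xia, J. (2022). Statistical inference of finite-rank tensors. \emph{Annales Henri Lebesgue}, 5.

\bibitem[Franks et~al.(2026)]{forw}
Franks, C., Oliveira, R., Ramachandran, A., and Walter, M. (2026). Near optimal sample complexity for matrix and tensor normal models via geodesic convexity. arXiv:2110.07583.

\bibitem[Guo et~al.(2005)]{gsv}
Guo, D., Shamai, S., and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Transactions on Information Theory}, 51.

\bibitem[He and Cheng(2026)]{hc}
He, H. and Cheng, G. (2026). Tensor-normal maximum likelihood estimation at the operator-norm sample threshold. arXiv:2608.10488.

\bibitem[Horn and Johnson(1991)]{hj}
Horn, R.~A. and Johnson, C.~R. (1991). \emph{Topics in Matrix Analysis}. Cambridge University Press.

\bibitem[Husson and Ko(2022)]{hk}
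Husson, J. and Ko, J. (2022). Spherical integrals of sublinear rank. arXiv:2208.03642.

\bibitem[Lebeau et~al.(2025)]{lcc}
Lebeau, H., Chatelain, F., and Couillet, R. (2025). A random matrix approach to low-multilinear-rank tensor approximation. \emph{Journal of Machine Learning Research}, 26.

\bibitem[Ledoux et~al.(2015)]{lnp}
Ledoux, M., Nourdin, I., and Peccati, G. (2015). Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geometric and Functional Analysis}, 25.

\bibitem[Lesieur et~al.(2017)]{lmlkz}
Lesieur, T., Miolane, L., Lelarge, M., Krzakala, F., and Zdeborov\'a, L. (2017). Statistical and computational phase transitions in spiked tensor estimation. In \emph{ISIT}.

\bibitem[Maillard et~al.(2022)]{mkmz}
Maillard, A., Krzakala, F., M\'ezard, M., and Zdeborov\'a, L. (2022). Perturbative construction of mean-field equations in extensive-rank matrix factorization and denoising. \emph{Journal of Statistical Mechanics}.

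\bibitem[Maillard et~al.(2024)]{mtmkz}
Maillard, A., Troiani, E., Martin, S., Krzakala, F., and Zdeborov\'a, L. (2024). Bayes-optimal learning of an extensive-width neural network from quadratically many samples. In \emph{NeurIPS}.

\bibitem[Montanari(2019)]{montanari}
Montanari, A. (2019). Optimization of the Sherrington--Kirkpatrick Hamiltonian. In \emph{FOCS}.

\bibitem[Mourrat(2021)]{mourrat}
Mourrat, J.-C. (2021). Nonconvex interactions in mean-field spin glass models. \emph{Probability and Mathematical Physics}, 2.

\bibitem[Payar\'o and Palomar(2009)]{pp}
Payar\'o, M. and Palomar, D.~P. (2009). Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. \emph{IEEE Transactions on Information Theory}, 55.

\bibitem[Pisier(1986)]{pisier}
Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Lecture Notes in Mathematics} 1206. Springer.

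\bibitem[Pourkamali et~al.(2024)]{pbm}
Pourkamali, F., Barbier, J., and Macris, N. (2024). Matrix inference in growing rank regimes. \emph{IEEE Transactions on Information Theory}, 70.

\bibitem[Reeves(2020)]{reeves}
Reeves, G. (2020). Information-theoretic limits for the matrix tensor product. \emph{IEEE Journal on Selected Areas in Information Theory}, 1.

\bibitem[Reeves et~al.(2018)]{rpd}
Reeves, G., Pfister, H.~D., and Dytso, A. (2018). Mutual information as a function of matrix SNR for linear Gaussian channels. In \emph{ISIT}.

\bibitem[Zhang and Xia(2018)]{zx}
Zhang, A. and Xia, D. (2018). Tensor SVD: statistical and computational limits. \emph{IEEE Transactions on Information Theory}, 64.

\bibitem[Zhen and Zwiernik(2025)]{zz}
Zhen, Y. and Zwiernik, P. (2025). Probabilistic PCA on tensors. arXiv:2510.19516.

\end{thebibliography}

\end{document}
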